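\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Subconvexity for multiple Dirichlet series of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z(s_1,\ldots,s_r)$ be the quadratic Weyl group multiple Dirichlet series of type $A_r$, and let $C$ be its analytic conductor. For every $r\geq 2$ we prove
\[
 Z(s_1,\ldots,s_r)\ll C^{\theta+\varepsilon},\qquad \theta=\min\Bigl(\frac16,\ \frac18+\frac1{8r}\Bigr),\qquad \Re s_1=\cdots=\Re s_r=\frac12 .
\]
Thus the Weyl exponent holds in every rank, and as the rank grows the exponent tends to half the convexity exponent. The bound is uniform in all variables, including the ranges where the conductor drops, and in the common modulus of a system of twisting characters. In a single variable we obtain a growth exponent that is quadratic in the distance to the edge of the critical strip.
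\end{abstract}

\maketitle

\section{Introduction}

Subconvex estimates usually become weaker as the degree increases. For the Riemann zeta-function the convexity exponent $1/4$ can be lowered to Weyl's $1/6$ and to Bourgain's $13/84$ \cite{Bo}, whereas the saving in Nelson's theorem \cite{Ne} for $GL_n$ tends to zero with $n$. For multiple Dirichlet series the problem was posed by Hoffstein and Kontorovich \cite{HK}. Blomer \cite{Bl} obtained the exponent $1/6$ for the quadratic series in two variables. Blomer, Goldmakher and Louvel \cite{BGL} treated characters of higher order, Dahl \cite{Da} treated the conductor aspect, and Petridis, Raulf and Risager \cite{PRR} linked a related subconvexity problem to quantum unique ergodicity. All these papers concern two variables. Here we solve the problem for the quadratic series of type $A_r$ in any number of variables, with an exponent that \emph{improves} with $r$.

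Fix $r\geq2$, put $n=r+1$, and write $s_k=1/2+z_k-z_{k+1}$ for $1\leq k\leq r$ with $z\in\mathbb C^n$. Let $q\geq1$ be odd, let $\rho=(\frac{\cdot}{q})$, and let $\chi=(\chi_1,\ldots,\chi_n)$ be Dirichlet characters modulo $q$ such that
\begin{equation}\label{prim}
 \rho\chi_i\bar\chi_j\ \text{ is primitive modulo $q$ for all } i\neq j .
\end{equation}
For prime $q$ this only excludes $\chi_i\bar\chi_j=\rho$. The case $q=1$ already contains all the main ideas. With $\psi_k=\rho\chi_k\bar\chi_{k+1}$ we define, for $\Re s_k$ large,
\begin{equation}\label{defZ}
 Z(s_1,\ldots,s_r;\chi):=\prod_{i<j}L_2(1+2z_i-2z_j,\chi_i^2\bar\chi_j^2)\sum_{m_1,\ldots,m_r\text{ odd}}H(m)\prod_{k=1}^r\frac{\psi_k(m_k)}{m_k^{s_k}} ,
\end{equation}
where $L_2$ is an $L$-function without its Euler factor at $2$. If the $m_k$ are squarefree and pairwise coprime, then $H(m)$ is the chain of Jacobi symbols
\[
 H(m)=\Bigl(\frac{m_1}{m_2}\Bigr)\Bigl(\frac{m_3}{m_2}\Bigr)\Bigl(\frac{m_3}{m_4}\Bigr)\Bigl(\frac{m_5}{m_4}\Bigr)\cdots .
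\]
In general $H$ is built from the local factors of Chinta and Gunnells \cite{CG1}, see \eqref{defH}. For $r=2$ and $q=1$ this is the series of \cite{Bl}. Series of this kind occur as Whittaker coefficients of Eisenstein series on the double cover of $GL_{r+1}$ \cite{BBF}, although we make no use of this.

The function $Z$ is meromorphic on $\mathbb C^r$ and has a functional equation for every permutation of $z_1,\ldots,z_n$. The longest one contains a gamma quotient for each pair $i<j$. Accordingly, the analytic conductor at $z=it$, $t\in\mathbb R^n$, is
\[
 C:=\prod_{i<j}q\,(2+|t_i-t_j|),
\]
and as in \cite{Bl} we regard $C^{1/4+\varepsilon}$ as the convexity bound. Even this is far from automatic. When all $|t_i-t_j|$ have the same size, the Phragm\'en--Lindel\"of principle applied to the region of absolute convergence gives only $C^{(r+2)/12+\varepsilon}$.

\begin{satz}
Let $r\geq2$ and assume \eqref{prim}. For $\Re s_1=\cdots=\Re s_r=1/2$ and $\varepsilon>0$ we have
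\[
 Z(s_1,\ldots,s_r;\chi)\ll_{r,\varepsilon}C^{\theta+\varepsilon},\qquad \theta:=\min\Bigl(\frac16,\ \frac18+\frac1{8r}\Bigr).
\]
\end{satz}

The proof allows additional twists by characters modulo $8$, so the case $r=2$, $q=1$ is \cite[Theorem 1]{Bl}. We do not improve the exponent in that case. We know of no subconvex bound for \eqref{defZ} with $r\geq3$ in the literature. For $r\geq4$ the exponent is below $1/6$, simultaneously in $t$ and $q$, and for $r\geq5$ it is below $13/84$. The $t_i$ need not be in generic position: they may cluster in any way, and the bound follows the resulting drop of the conductor.

An extreme case of such clustering is the function of one variable
\[
 D_r(s):=Z(s,1/2,\ldots,1/2)=\sum_{m}\frac{a_r(m)}{m^{s}}\qquad(q=1).
\]
This is a Dirichlet series of degree $r$. For odd squarefree $m$ the coefficient $a_2(m)$ is the central value $L_2(1/2,(\frac m\cdot))$, and $a_3(m)$ is a central value of a twisted double Dirichlet series. The convexity exponent for degree $r$ on the line $\Re s=\sigma$ is $r(1-\sigma)/2$. We replace $1-\sigma$ essentially by its square.

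\begin{satz}
For $r\geq2$, $1/2\leq\sigma<1$, $\tau\in\mathbb R$ and $\varepsilon>0$ we have
\[
 D_r(\sigma+i\tau)\ll_{r,\sigma,\varepsilon}(2+|\tau|)^{\mu(\sigma)+\varepsilon},\qquad \mu(\sigma):=\frac{\bigl(r(1-\sigma)+\frac12\bigr)^2}{2(r+1)} .
\]
\end{satz}

A linear growth exponent lets one average the coefficients over intervals of length $X^{1-O(1/r)}$. For large $r$, Theorem 2 reaches much shorter intervals.

\begin{cor}
Let $r\geq4$. There is a polynomial $Q$ of degree less than $r$ such that, for any fixed smooth $W$ supported in $[0,1]$ and $X^{1-1/(2\sqrt r)}\leq Y\leq X$,
\[
 \sum_m a_r(m)W\Bigl(\frac{m-X}{Y}\Bigr)=\int W\Bigl(\frac{x-X}{Y}\Bigr)Q(\log x)\,dx+O\bigl(YX^{-1/(6\sqrt r)}\bigr).
\]
\end{cor}

We take from \cite{Bl} the idea of using functional equations to shorten the variables and then applying Heath-Brown's large sieve \cite{HB}. Let us describe informally what has to be added. The series is a sum of boxes $m_k\sim N_k$. If all variables were squarefree, the large sieve, applied to each link of the chain, would bound a box by $\exp(\frac12V(\log N_1,\ldots,\log N_r))$, where
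\begin{equation}\label{defV}
 V(a_1,\ldots,a_r):=\frac12\sum_{k=0}^r|a_{k+1}-a_k|,\qquad a_0=a_{r+1}=0 .
\end{equation}
Each box has $n!$ equivalent forms, one for each ordering of the $z_i$. The numbers $\log q(2+|t_i-t_j|)$ are essentially an ultrametric. Because of this, a single ordering minimizes all $r$ lengths at once, and we show in Lemma 3 that it has $V\leq2\theta\log C$.

The main obstacle is that the variables are not squarefree. If an inner variable is a square, the chain falls into two pieces and the large sieve bound fails by a power. This cannot happen for $r=2$. We treat it in two steps. Lemma 1 bounds the local coefficients just strongly enough for the large sieve bound to hold with the true coefficients $H(m)$ (Lemma 2). The remaining squares come from the $L$-functions in \eqref{defZ}. We remove them by a recursion (Lemmas 6 and 7), which terminates because the optimal ordering minimizes every length.\\

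\textbf{Notation.} Implied constants may depend on $r$ and on the parameters $\varepsilon,\delta,A>0$, but exponents written as $O(1)$ or $O(\delta)$ have implied constants depending only on $r$. The value of $\varepsilon$ may change from line to line. By $m\sim N$ we mean $N\leq m<2N$. We write $\langle z,z'\rangle=\sum z_iz_i'$, and $e_1,\ldots,e_n$ is the standard basis of $\mathbb R^n$. The function $V$ is a seminorm with $V(a)\leq\sum|a_k|$.

\section{Preparatory material}

\subsection{Real characters}

Heath-Brown's large sieve \cite[Theorem 1]{HB} says that the matrix of Jacobi symbols, indexed by odd squarefree $a\leq M$ and $b\leq N$, has operator norm
\begin{equation}\label{sieve}
 \Bigl\|\Bigl(\frac ab\Bigr)\Bigr\|\ll(MN)^{\varepsilon}\max(M,N)^{1/2}.
\end{equation}
Let $[a,b]\in\{\pm1\}$ be the symbol on odd positive integers that is completely multiplicative in each argument and satisfies $[p,p]=1$ and $[p,p']=(\frac p{p'})$ for primes $p\neq p'$. It agrees with the Jacobi symbol on coprime arguments.

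Let $\psi$ be primitive modulo $q$, let $\eta$ be primitive of conductor $c\mid8$, and let $b$ be squarefree and coprime to $2q$. Then $\lambda=\psi\eta(\frac{\cdot}{b})$ is primitive modulo $qcb$. If $\lambda(-1)=(-1)^a$ with $a\in\{0,1\}$, we have
\begin{equation}\label{feL}
 L_2(s,\lambda)=\epsilon\,(\psi\rho)(b)\Bigl(\frac{qcb}{\pi}\Bigr)^{\frac12-s}\frac{\Gamma(\frac{1-s+a}2)}{\Gamma(\frac{s+a}2)}\,\frac{1-\lambda(2)2^{-s}}{1-\bar\lambda(2)2^{s-1}}\,L_2(1-s,\bar\lambda).
\end{equation}
Here $|\epsilon|=1$, and $\epsilon$, $a$ and $\lambda(2)$ depend on $b$ only modulo $8$. Indeed, the Gauss sum of $\lambda$ is $\psi(cb)\eta(q)(\frac qb)$ times the product of the Gauss sums of $\psi$ and of the real character $\eta(\frac\cdot b)$, and $(\frac qb)=\pm\rho(b)$ by reciprocity.

\subsection{Local factors}

We use the following result of Chinta and Gunnells \cite{CG1}, see also \cite{CFG, CG2}. There is a polynomial $\sum_{k\in\mathbb N_0^r}h(k)X_1^{k_1}\cdots X_r^{k_r}$, whose coefficients $h(k)$ are polynomials in a parameter $u$, with $h(0)=1$ and the following property. Fix an index $i$ and all entries of $k$ except $k_i$, and let $h_l$ be the value of $h(k)$ for $k_i=l$. Put $\kappa=k_{i-1}+k_{i+1}$, where $k_0=k_{r+1}=0$, and $\kappa'=2\lfloor\kappa/2\rfloor$. Then
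\begin{equation}\label{local}
 \sum_lh_lX^l=\begin{cases}(1+uX)P(X),&\kappa\text{ even},\\(1-u^2X^2)P(X),&\kappa\text{ odd},\end{cases}\qquad P(X)=X^{\kappa'}P(1/X),
\end{equation}
with a polynomial $P$. (This is the numerator of their invariant rational function, written in the variables $u=p^{-1/2}$ and $X_i=p^{1/2}x_i$. The denominator is $\prod_{i\leq j}(1-u^2X_i^2\cdots X_j^2)$.) Let $h^{(p)}(k)$ be the value at $u=p^{-1/2}$, and let $v_p(m)$ be the vector of $p$-adic valuations of $m$. The coefficients in \eqref{defZ} are
\begin{equation}\label{defH}
 H(m):=(m_1\cdots m_r)^{1/2}\prod_{\substack{i\text{ odd}\\|i-j|=1}}[m_i,m_j]\ \prod_ph^{(p)}(v_p(m)).
\end{equation}

For $k\neq0$ we call the first and the last non-zero entry of $k$ its two \emph{ends}, even if they coincide. Let $\omega(k)\in\{0,1,2\}$ be the number of even ends, and put $\omega(0)=0$.

\begin{lemma}
{\rm(a)} If the support of $k'$ lies to the left of the support of $k''$, with at least one index in between, then $h(k'+k'')=h(k')h(k'')$.

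{\rm(b)} The polynomial $h(k)$ is divisible by $u^{V(k)+\omega(k)}$.
\end{lemma}

\textbf{Proof.} As in \cite{CFG}, we turn \eqref{local} into a recurrence. Let $P_l$ be the coefficients of $P$, and suppose $2j>\kappa$. For even $\kappa$ we have
\[
 P_a=\sum_{l\leq a}(-u)^{a-l}h_l,\qquad h_j=P_{\kappa-j}+uP_{\kappa+1-j},
\]
and for odd $\kappa$ we have
\[
 P_a=\sum_{l\leq a,\ l\equiv a\,(2)}u^{a-l}h_l,\qquad h_j=P_{\kappa-1-j}-u^2P_{\min(j-2,\,\kappa+1-j)}.
\]
In both cases
\begin{equation}\label{rec}
 h_j=\sum_{\substack{0\leq l<j\\ l\leq\kappa+1-j}}c_l\,u^{|\kappa'-j-l|}\,h_l\qquad(2j>\kappa),
\end{equation}
where $c_l\in\mathbb Z[u]$ depends only on $\kappa,j,l$. Part (a) follows by induction on $\sum k_i'$, applying \eqref{rec} at the first index where $k'$ is maximal.

For (b) we use induction on $\sum k_i$. Let $V_l$ be the value of $V(k)$ for $k_i=l$. Up to an additive constant, this is the distance from $l$ to the interval between $k_{i-1}$ and $k_{i+1}$. So $V_l$ is $1$-Lipschitz, symmetric about $\kappa/2$, and non-increasing for $l\leq\kappa/2$. Hence every term of \eqref{rec} satisfies
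\begin{equation}\label{Vineq}
 |\kappa'-j-l|+V_l\geq V_{\kappa'-j}\geq V_{\kappa-j}=V_j .
\end{equation}
If $k$ has a single non-zero entry, then $h(k)=u$ when this entry is $1$, and $h(k)=0$ otherwise. So let the ends be at positions $i_0<i_1$. If $2k_i>k_{i-1}+k_{i+1}$ for some $i_0<i<i_1$, we apply \eqref{rec} at $i$. The ends do not change, and \eqref{Vineq} completes the step.

Otherwise $k$ is convex on $[i_0,i_1]$, so it is maximal at an end, say at $i_0$. We apply \eqref{rec} at $i_0$, where $j=k_{i_0}\geq k_{i_0+1}=\kappa$. The right end does not change. If $j$ is odd, \eqref{Vineq} suffices. If $j$ is even, we need one more factor $u$, and there are three cases.
\begin{itemize}
\item If $j\geq\kappa+2$, then $h_j=0$.
\item If $j=\kappa+1$, only $l=0$ occurs. It comes with $u^2$, and $V_0=V_j-1$.
\item If $j=\kappa$, only $l=0,1$ occur, and $V_0=V_1=V_j$. The term $l=1$ comes with $u$. For $l=0$ the new left end $\kappa$ is even, so the induction hypothesis supplies the extra factor.
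\end{itemize}
This proves the lemma.\\

In particular $h^{(p)}(k)\ll p^{-1/2}$ for $k\neq0$. So the sum in \eqref{defZ} converges absolutely and is $O(1)$ when all $\Re s_k\geq3/2$.

\subsection{Multiple Dirichlet polynomials}

The next lemma is a large sieve inequality for the whole chain. The $m_k$ are not assumed to be squarefree or coprime.

\begin{lemma}
Let $N_1,\ldots,N_r\geq1$, $N=N_1\cdots N_r$ and $|c_k(m)|\leq1$. Then
\[
 \sum_{m_k\sim N_k\text{\rm\ odd}}H(m)\prod_{k=1}^r\frac{c_k(m_k)}{m_k^{1/2}}\ll N^{\varepsilon}\exp\Bigl(\frac12V(\log N_1,\ldots,\log N_r)\Bigr).
\]
\end{lemma}

\textbf{Proof.} A \emph{pattern} is a vector $\pi\in\mathbb N_0^r$ with $h(\pi)\neq0$ whose support is a non-empty interval. There are finitely many patterns. For each prime $p$ we cut $v_p(m)$ at its zero entries. By Lemma 1(a), only those $m$ contribute for which all the pieces are patterns. Let $\ell_\pi$ be the product of the primes for which $\pi$ is one of the pieces, so that $m_k=\prod_\pi\ell_\pi^{\pi_k}$. The $\ell_\pi$ run over odd squarefree numbers, subject only to the condition that $(\ell_\pi,\ell_{\pi'})=1$ if $\pi\neq\pi'$ have overlapping or adjacent supports. The last product in \eqref{defH} factors as $\prod_\pi h_\pi(\ell_\pi)$, and Lemma 1(b) gives
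\begin{equation}\label{weights}
 h_\pi(\ell):=\prod_{p\mid\ell}h^{(p)}(\pi)\ll\ell^{-\frac12(V(\pi)+\omega(\pi))+\varepsilon}.
\end{equation}
At the cost of a factor $N^\varepsilon$ we restrict to $\ell_\pi\sim\exp(E_\pi)$ with $E_\pi\geq0$. Then
\begin{equation}\label{lengths}
 (\log N_1,\ldots,\log N_r)=\sum_\pi E_\pi\pi+O(1).
\end{equation}

A \emph{state at} $k$ is a tuple of pairwise coprime values $\ell_\pi$, indexed by the patterns with $\pi_k>0$. It determines $m_k$. There is exactly one state at $0$ and one at $r+1$. For $0\leq k\leq r$ let $M_k$ be the following matrix, with rows indexed by the states at $k$ and columns by the states at $k+1$. An entry is zero unless the two states agree in their common variables and distinct variables have coprime values. In that case it is $[m_k,m_{k+1}]$ for odd $k$ and $[m_{k+1},m_k]$ for even $k$, where $m_0=m_{r+1}=1$. Our sum equals
\[
 M_0D_1M_1D_2\cdots D_rM_r ,
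\]
where $D_k$ is a diagonal matrix that carries $c_k(m_k)$, the condition $m_k\sim N_k$, and the factors $h_\pi(\ell_\pi)$ for the patterns beginning at $k$.

Let $a_k$ be the sum of the $E_\pi$ over the patterns ending at $k$, and let $b_k$ be the sum over those beginning at $k+1$. Let $a_k'$ and $b_k'$ be the subsums in which the end in question is even. The matrix $M_k$ is block diagonal with respect to the common variables, so we may fix them. We subdivide further according to the variables counted by $a_k'$ and $b_k'$, which costs a factor $O(\exp(\frac12(a_k'+b_k')))$ in the norm. The remaining row variables occur in $m_k$ to odd powers, and the remaining column variables occur in $m_{k+1}$ to odd powers. Let $a$ and $b$ be their respective products. These are squarefree, and each value arises $O(N^\varepsilon)$ times. Up to bounded row and column factors, the entry is $(\frac ab)$ or $(\frac ba)$, since the Jacobi symbol includes the condition $(a,b)=1$. Thus \eqref{sieve} gives
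\[
 \|M_k\|\ll N^\varepsilon\exp\Bigl(\frac12\max(a_k,b_k)+\frac12(a_k'+b_k')\Bigr).
\]
Now $\sum_k(a_k'+b_k')=\sum_\pi\omega(\pi)E_\pi$, which is exactly cancelled by \eqref{weights}. So our sum is $\ll N^\varepsilon e^{F/2}$, where
\[
 F=\sum_k\max(a_k,b_k)-\sum_\pi V(\pi)E_\pi .
\]
Let $1_\pi$ be the indicator vector of the support of $\pi$. We have $\sum a_k=\sum b_k=\sum E_\pi$, and the $b_k-a_k$ are the successive differences of $\sum E_\pi1_\pi$. Since $V(\pi-1_\pi)=V(\pi)-1$, we obtain
\[
 F=V\Bigl(\sum_\pi E_\pi1_\pi\Bigr)-\sum_\pi E_\pi V(\pi-1_\pi)\leq V\Bigl(\sum_\pi E_\pi\pi\Bigr).
\]
Together with \eqref{lengths} this proves the lemma.

\subsection{Orderings of an ultrametric space}

Let $d$ be an ultrametric on $\Omega=\{1,\ldots,n\}$, that is, a metric with $d_{ij}\leq\max(d_{ik},d_{kj})$. For disjoint $I,J\subseteq\Omega$ write
\[
 d(I)=\sum_{\substack{i,j\in I\\i<j}}d_{ij},\qquad d(I,J)=\sum_{i\in I,\,j\in J}d_{ij}.
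\]
For a permutation $w$ of $\Omega$ let $I_k(w)=\{w(1),\ldots,w(k)\}$. Part (a) of the next lemma is the known greedy property behind Bhargava's $P$-orderings, see \cite{Bh, GP}. We include its short proof.

\begin{lemma}
Let $c_1,\ldots,c_n\in\mathbb R$, and put
\[
 f(I)=\sum_{i\in I}c_i-d(I),\qquad g_k=\min_{|I|=k}f(I).
\]

{\rm(a)} There is a permutation $w$ with $f(I_k(w))=g_k$ for all $k$.

{\rm(b)} If $f\geq0$ and $f(\Omega)=0$, then $V(g_1,\ldots,g_r)\leq2\theta\,d(\Omega)$, with $\theta$ as in Theorem 1.
\end{lemma}

\textbf{Proof.} (a) Let $I$ and $J$ be minimizers of sizes $k$ and $k+1$. Go through the elements $i\in I\setminus J$ in turn, and assign to each a nearest element $i'\in J\setminus I$ among those not yet assigned. One element $v\in J\setminus I$ remains. Since $d_{ii'}\leq d_{iv}$, we have $d_{vi'}\leq d_{vi}$. Hence $d(\{v\},J\setminus\{v\})\leq d(\{v\},I)$, and so
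\[
 f(I\cup\{v\})-f(I)\leq f(J)-f(J\setminus\{v\})\leq f(J)-f(I).
\]
Thus every minimizer of size $k$ extends to one of size $k+1$.

(b) Take $w$ as in (a). Consider a segment $I=I_{k+b}(w)\setminus I_k(w)$ with $b\geq2$, and put $\Delta_I=g_{k+b}-g_k$. Averaging $f(I_k(w)\cup J)$ over the $j$-element subsets $J$ of $I$ gives
\begin{equation}\label{average}
 g_{k+j}\leq g_k+\frac jb\Delta_I+\frac{j(b-j)}{b(b-1)}d(I),\qquad0\leq j\leq b .
\end{equation}
For $n=3$ we take $I=\Omega$ and get $V(g_1,g_2)=\max(g_1,g_2)\leq d(\Omega)/3$. For $n\geq4$ we have to show that $4V\leq\frac n{n-1}d(\Omega)$.

Call $k\in\{0,\ldots,n\}$ a valley if $g_k$ does not exceed any neighbouring term. By hypothesis $0$ and $n$ are valleys. Consecutive valleys divide $\Omega$ into segments, on each of which the sequence $g$ is unimodal. A segment of size one has equal values at its two ends and contributes nothing to $V$, so we ignore such segments. For a segment $I$ of size $b\geq2$, the cases $j=1$ and $j=b-1$ of \eqref{average} give $|\Delta_I|\leq d(I)$. The contribution of $I$ to $V$ is $\max_jg_{k+j}-\frac12(g_k+g_{k+b})$. Maximizing the right side of \eqref{average} over real $j$, we see that four times this contribution is at most
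\begin{equation}\label{segment}
 \frac b{b-1}d(I)+\frac{b-1}b\frac{\Delta_I^2}{d(I)}\leq\Bigl(2+\frac1{b(b-1)}\Bigr)d(I).
\end{equation}
Now let $I$ be a segment of maximal size $b$, with $d(I)$ maximal among these. Let $J$ run over the other segments and write $c=|J|$. The increments $\Delta$ sum to zero, so
\[
 \frac{\Delta_I^2}{d(I)}\leq|\Delta_I|\leq\min\Bigl(d(I),\sum_Jd(J)\Bigr)\leq\sum_J\min(d(I),d(J)).
\]
We use the left side of \eqref{segment} for $I$ and the right side for each $J$. This gives
\begin{equation}\label{fourV}
 4V\leq d(I)+\frac{d(I)}{b-1}+\sum_J\bigl(d(J)+R_J\bigr),
\end{equation}
where
\[
 R_J=\Bigl(1+\frac1{c(c-1)}\Bigr)d(J)+\Bigl(1-\frac1b\Bigr)\min(d(I),d(J)).
\]
We claim that
\begin{equation}\label{claim}
 R_J\leq\frac cb\,d(I)+\frac bc\,d(J)\leq d(I,J).
\end{equation}
If $c=b$, the first inequality follows from $d(J)\leq d(I)$. If $c<b$, we bound the last term of $R_J$ by $\frac cbd(I)+\frac{b-1-c}bd(J)$. The inequality then reduces to $\frac1{c-1}\leq\frac{c+(b-c)^2}b$, and here the right side is at least $1$. For the second inequality, note that $d_{ij}\leq\xi$ is an equivalence relation for every $\xi\geq0$. So for real $x_i$ with $\sum x_i=0$ we have
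\[
 \sum_{i,j}d_{ij}x_ix_j=-\int_0^\infty\sum_{\text{classes }K}\Bigl(\sum_{i\in K}x_i\Bigr)^2d\xi\leq0 .
\]
Taking $x=1_I/b-1_J/c$ completes the proof of \eqref{claim}.

Finally, the triangle inequality gives $d(I)\leq(b-1)d(\{v\},I)$ for each $v\notin I$, whence $d(I)/(b-1)\leq d(\Omega)/(n-1)$. Inserting this and \eqref{claim} into \eqref{fourV}, we obtain $4V\leq d(\Omega)+d(\Omega)/(n-1)$, as required.

\section{Functional equation and meromorphic continuation}

From now on we use $z$ as the variable. Since only differences of the $z_i$ matter, we may take $\Re z$ and $\Im z$ in $\mathcal H=\{x\in\mathbb R^n:\sum x_i=0\}$. Let $\mathcal L(z;\chi)$ be the product of $L$-functions in \eqref{defZ}. Let $\mathbf Y(z;\chi)$ be the vector of the $4^r$ series obtained from the sum in \eqref{defZ} by fixing each $m_k$ modulo $8$, and put $\mathbf Z=\mathcal L\mathbf Y$. For a permutation $w$ write $wz=(z_{w(1)},\ldots,z_{w(n)})$, and similarly $w\chi$. We say that $w$ \emph{reverses} the pair $i<j$ if $j$ precedes $i$ in the list $w(1),\ldots,w(n)$. To cancel poles we use the factors
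\[
 E_{ij}(v):=\bigl(1-(\bar\chi_i\chi_j)(4)\,4^{v-1/2}\bigr)\prod_{l=0}^r\bigl(1-4^{v-1/2-l}\bigr).
\]

\begin{lemma}
The function $\prod_{i<j}(z_i-z_j-1/2)\,\mathbf Z(z;\chi)$ is entire. For bounded $\Re z$ it is bounded by a polynomial in $q$ and $|z|$. For every permutation $w$ we have
\begin{equation}\label{fe}
 \mathbf Z(z;\chi)=\Phi_w(z)\,\mathbf Z(wz;w\chi),
\end{equation}
where $\Phi_w$ is a product of matrices, one for each pair $i<j$ reversed by $w$. The matrix belonging to $i<j$ is a meromorphic function $\Phi(v)$ of $v=z_i-z_j$. It is holomorphic in $\Re v<1/2$, the product $E_{ij}(v)\Phi(v)$ is holomorphic in $\Re v<r+1$, and
\begin{equation}\label{stirling}
 E_{ij}(v)\Phi(v)\ll\bigl(q(2+|v|)\bigr)^{-\Re v},\qquad-A\leq\Re v\leq r .
\end{equation}
\end{lemma}

\textbf{Proof.} The method is standard, cf.\ \cite{DGH, CG1, Bl}, but we need to keep track of $q$.

First let $w$ be the transposition of $k$ and $k+1$. Fix the $m_j$ with $j\neq k$, coprime to $2q$, and write $m_{k-1}m_{k+1}=b\ell^2$ with $b$ squarefree. The symbols in \eqref{defH} that involve $m_k$ form a completely multiplicative function of $m_k$ with values $\pm1$. At a prime $p\nmid b$ it equals $(\frac pb)$ for odd $k$, and $(\frac bp)=(\frac{-1}p)^{(b-1)/2}(\frac pb)$ for even $k$. We detect the class of $m_k$ modulo $8$ by characters. By \eqref{local}, the $m_k$-sum multiplied by $L_2(2s_k,\psi_k^2)$ is then a linear combination of the functions
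\begin{equation}\label{inner}
 L_2(s_k,\lambda)\prod_pP_p(X_p),\qquad\lambda=\psi_k\eta\Bigl(\frac\cdot b\Bigr),\quad X_p=\pm\psi_k(p)p^{1/2-s_k}.
\end{equation}
Here $p$ runs over the prime divisors of the fixed variables, and $P_p$ is the polynomial in \eqref{local}. Replacing $(s_k,\psi_k)$ by $(1-s_k,\bar\psi_k)$ inverts each $X_p$, and
\[
 \prod_pP_p(X_p)=\psi_k(\ell^2)\ell^{1-2s_k}\prod_pP_p(1/X_p).
\]
Together with \eqref{feL} this produces the factor
\[
 (\psi_k\rho)(m_{k-1}m_{k+1})\,(m_{k-1}m_{k+1})^{1/2-s_k}.
\]
It changes $s_{k\pm1}$ and $\psi_{k\pm1}$ exactly as the interchange of $(z_k,\chi_k)$ and $(z_{k+1},\chi_{k+1})$ does. The other factors in \eqref{feL} depend on the fixed variables only modulo $8$, and the remaining factors of $\mathcal L$ are permuted by the interchange. This gives \eqref{fe}, term by term, with a matrix $\Phi(z_k-z_{k+1})$. Its stated properties follow from \eqref{feL} and Stirling's formula, since $\lambda(2)\in\{0,\pm\psi_k(2)\}$.

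Let $L$ be large, and let $x^0\in\mathcal H$ satisfy $x^0_j-x^0_{j+1}=L$ for all $j$. Its permutations are the vertices of a permutohedron. For bounded $\Re s_k$, the convexity bound for $L(s,\lambda)$ shows that $s_k-1$ times \eqref{inner} is at most
\[
 (m_{k-1}m_{k+1})^{\max(0,\,1/2-\Re s_k)}\prod_{j\neq k}m_j^2
\]
times a polynomial in $q$ and $|s_k|$. So the sum over the fixed variables converges when $\Re z$ is near the edge joining $x^0$ to its $k$-th transposition. This gives the continuation, the polynomial bound and \eqref{fe} along that edge.

For each $w\neq1$ choose a predecessor that differs from it by an adjacent transposition and reverses one pair fewer. Define $\Phi_w$ by multiplying the matrices along the resulting path from the identity. These paths form a spanning tree of the edge graph of the permutohedron. Near each edge leading away from the vertex with $w\,\Re z=x^0$, we define $\mathbf Z(z;\chi)$ by \eqref{fe}. The matrix $\Phi_w$ is holomorphic there, and the only possible pole is at $z_i-z_j=1/2$, where $i<j$ is the pair about to be reversed. The definitions agree near the vertices. Thus the function in the lemma is holomorphic and polynomially bounded on the tube over a thin neighbourhood of the tree.

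By Bochner's theorem \cite[Theorem 2.5.10]{Ho} it extends to the tube over the convex hull, and these hulls exhaust $\mathcal H$ as $L\to\infty$. Such an extension does not increase the supremum of a bounded function. Applying this after multiplication by $\exp\langle z-it,z-it\rangle$, $t\in\mathcal H$, gives the polynomial bound at $\Im z=t$. Finally \eqref{fe} holds everywhere by analytic continuation.\\

The same proof can be run with $m_1$ frozen, using only the transpositions with $k\geq2$. It shows that the term $m_1=m$ of $Z$ continues in $s_2,\ldots,s_r$, with a bound polynomial in $m$. Hence $D_r(s)$ is an absolutely convergent Dirichlet series for large $\Re s$, and this defines $a_r(m)$. By Lemma 4, its only possible pole is at $s=1$, of order at most $r$.

\section{A first approximate functional equation}

Fix $t\in\mathcal H$. For $i\neq j$ let $\gamma_{ij}$ be the length of the longest interval between $t_i$ and $t_j$ that has none of $t_1,\ldots,t_n$ in its interior, and put
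\[
 d_{ij}:=\log\bigl(q(2+\gamma_{ij})\bigr).
\]
This is an ultrametric. It satisfies $e^{d_{ij}}\asymp q(2+|t_i-t_j|)$ and $d(\Omega)\leq\log C$. We attach to it the polytope
\[
 \mathcal P:=\Bigl\{\sum_{i<j}a_{ij}(e_j-e_i):0\leq a_{ij}\leq d_{ij}\Bigr\}\subseteq\mathcal H,
\]
whose support function is $\varphi(x)=\sum_{i<j}d_{ij}\max(0,x_j-x_i)$. For $y\in\mathcal H$ and $I\subseteq\Omega$ let
\[
 f_y(I):=\sum_{\substack{i<j\\ i\notin I,\ j\in I}}d_{ij}-\sum_{i\in I}y_i,\qquad g_k(y):=\min_{|I|=k}f_y(I),
\]
and write $g(y)=(g_1(y),\ldots,g_r(y))$. The function $f_y$ has the form considered in Lemma 3, with $c_j=\sum_{i<j}d_{ij}-y_j$, and $f_y(\Omega)=0$. If $y\in\mathcal P$ and we put $a_{ji}=d_{ij}-a_{ij}$ for $i<j$, then
\begin{equation}\label{cut}
 f_y(I)=\sum_{i\in I,\,j\notin I}a_{ij}\geq0 .
\end{equation}

Let $E(z)=\prod_{i<j}E_{ij}(z_i-z_j)$. By Lemma 4 the function $\Lambda(z)=E(z)\mathbf Z(z;\chi)$ is entire and of polynomial growth in vertical tubes. For $y\in\mathcal H$ we define
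\begin{equation}\label{defS}
 \mathbf S(y):=\int_{\Re z=x}\Lambda(it+z)\,e^{\langle z,z\rangle-\langle z,y\rangle}\,dz ,
\end{equation}
where $dz$ is $(2\pi)^{-r}$ times Lebesgue measure in $\Im z\in\mathcal H$. This does not depend on $x\in\mathcal H$. One should think of $\mathbf S(y)$ as a box in which, in the ordering $w$, the variable $m_k$ has length $\exp f_y(I_k(w))$.

To make this precise, let $x=\Re z$ be bounded and put $\xi_k=x_{w(k)}-x_{w(k+1)}$. Then $x$ differs from $\sum_k\xi_k1_{I_k(w)}$ by a constant vector. If $x_i-x_j\leq r$ for all pairs reversed by $w$, it follows from \eqref{stirling} that
\begin{equation}\label{kernel}
 (E\Phi_w)(it+z)\,e^{\langle z,z\rangle-\langle z,y\rangle}\ll e^{-|\Im z|^2/2}\exp\Bigl(\sum_{k=1}^r\xi_kf_y(I_k(w))\Bigr).
\end{equation}
If all $\xi_k\geq0$, the sum in the exponent equals $\varphi(x)-\langle x,y\rangle$.

\begin{lemma}
For $x\in\mathcal H$ we have
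\begin{equation}\label{afe1}
 \Lambda(it+x)\,e^{\langle x,x\rangle}=\int_{\mathcal H}\mathbf S(y)\,e^{\langle x,y\rangle}\,dy,
\end{equation}
and for every $A>0$ we have
\begin{equation}\label{tail}
 \mathbf S(y)\ll C^{O(1)}\exp\bigl(-A\operatorname{dist}(y,\mathcal P)\bigr).
\end{equation}
\end{lemma}

\textbf{Proof.} Formula \eqref{afe1} is Fourier inversion. Suppose that $x$ is bounded and its coordinates differ pairwise by at least $1$. Choose $w$ such that all $\xi_k\geq1$. Then $\mathbf Z(w(it+z);w\chi)\ll1$ on $\Re z=x$, so \eqref{fe} and \eqref{kernel} give $\mathbf S(y)\ll e^{\varphi(x)-\langle x,y\rangle}$.

Let $\Delta=\operatorname{dist}(y,\mathcal P)$. There is $x'\in\mathcal H$ with $|x'|\leq1$ and $\langle x',y\rangle-\varphi(x')=\Delta$. Take $x=Ax'+x''$, where the coordinates of $x''\in\mathcal H$ are spaced by $1$ and ordered like those of $x'$. Since $|y|\ll\Delta+\log C$, we get
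\[
 \varphi(x)-\langle x,y\rangle\leq-A\Delta+O(\Delta+\log C),
\]
with an implied constant depending only on $r$. As $A$ is arbitrary, \eqref{tail} follows.

\section{A second approximate functional equation}

Lemma 2 applies to $\mathbf Y$, whereas the functional equation holds for $\mathcal L\mathbf Y$. The next lemma keeps only a short piece of $\mathcal L$ and expresses the rest through boxes of smaller lengths.

Fix $0<\delta<1$ and a permutation $w$. Let $\nu=(\nu_{kl})_{1\leq k<l\leq n}$ run over tuples of positive integers, and put
\[
 \|\nu\|=\prod_{k<l}\nu_{kl},\qquad\beta(\nu)=2\sum_{k<l}(\log\nu_{kl})\bigl(e_{w(k)}-e_{w(l)}\bigr).
\]

\begin{lemma}
For $|y|\ll\log C$ we have
\[
 \mathbf S(y)=\mathbf S^*(y)+\sum_{\|\nu\|>C^\delta}\frac{c(\nu)}{\|\nu\|}\mathbf S\bigl(y+\beta(\nu)\bigr),
\]
where $|c(\nu)|$ is at most the product of the numbers of divisors of the $\nu_{kl}$, and
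\[
 \mathbf S^*(y)\ll C^{O(\delta)}\exp\Bigl(\frac12V\bigl(f_y(I_1(w)),\ldots,f_y(I_r(w))\bigr)\Bigr).
\]
\end{lemma}

\textbf{Proof.} We take the contour in \eqref{defS} at $\xi_1=\cdots=\xi_r=1$. There
\[
 \mathcal L:=\mathcal L(w(it+z);w\chi)=\sum_\nu\frac{\alpha(\nu)}{\|\nu\|}e^{-\langle z,\beta(\nu)\rangle},\qquad|\alpha(\nu)|\leq1,
\]
converges absolutely, and $1/\mathcal L$ has an expansion of the same form. Let $\mathcal L^*$ be the part of $\mathcal L$ with $\|\nu\|\leq C^\delta$, and write
\[
 \Lambda=\Lambda\,\frac{\mathcal L^*}{\mathcal L}+\Lambda\,\frac{\mathcal L-\mathcal L^*}{\mathcal L}.
\]
Expanding $(\mathcal L-\mathcal L^*)/\mathcal L$ gives the sum over $\nu$ in the lemma. By \eqref{fe}, the first term contributes
\[
 \mathbf S^*(y)=\int(E\Phi_w)(it+z)\,\mathcal L^*\,\mathbf Y(w(it+z);w\chi)\,e^{\langle z,z\rangle-\langle z,y\rangle}\,dz .
\]
Write $f_k=f_y(I_k(w))$ and split $\mathbf Y$ into dyadic boxes $m_k\sim N_k$. For each box we move the contour to $\xi_k=1$ if $\log N_k\geq f_k$, and to $\xi_k=-1$ otherwise. During this shift $|x_i-x_j|\leq r$, so $E\Phi_w$ has no poles and $\mathcal L^*\ll C^{O(\delta)}$. By \eqref{kernel} and Lemma 2, the box contributes
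\[
 \ll C^{O(\delta)}(N_1\cdots N_r)^{\delta/4}\exp\Bigl(\frac12V(\log N_1,\ldots,\log N_r)-\sum_k|\log N_k-f_k|\Bigr).
\]
We have $V(\log N_1,\ldots,\log N_r)\leq V(f_1,\ldots,f_r)+\sum_k|\log N_k-f_k|$ and $f_k\ll\log C$. So this contribution is
\[
 \ll C^{O(\delta)}\exp\Bigl(\frac12V(f_1,\ldots,f_r)-\frac14\sum_k|\log N_k-f_k|\Bigr),
\]
and summing over the boxes proves the lemma.

\begin{lemma}
Let $\varepsilon>0$ and $y\in\mathcal H$. Let $U(y)$ be the supremum of $V(g(y'))$ over all $y'\in\mathcal P$ with $g_k(y')\leq g_k(y)+\varepsilon\log C$ for every $k$, and let $U(y)=0$ if there is no such $y'$. Then
\[
 \mathbf S(y)\ll C^\varepsilon\exp\bigl(U(y)/2\bigr).
\]
\end{lemma}

\textbf{Proof.} Let $\delta$ be small in terms of $\varepsilon$ and $r$, and let $\mathcal P^+$ be the set of points of $\mathcal H$ within distance $\delta\log C$ of $\mathcal P$. Outside $\mathcal P^+$ we have $\mathbf S(y)\ll1$ by \eqref{tail}.

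For $y\in\mathcal P^+$ we apply Lemma 6 with the permutation of Lemma 3(a), so that $f_y(I_k(w))=g_k(y)$. Adding $\beta(\nu)$ to $y$ decreases $f_y(I_k(w))$ by $2\sum_{a\leq k<b}\log\nu_{ab}$. Hence for $\|\nu\|>C^\delta$ the point $y_1=y+\beta(\nu)$ satisfies
\begin{equation}\label{descent}
 g_k(y_1)\leq g_k(y)\ \text{ for all }k,\qquad\sum_kg_k(y_1)\leq\sum_kg_k(y)-2\delta\log C .
\end{equation}
Moreover $|\beta(\nu)|\gg\log\|\nu\|$. So by \eqref{tail}, the terms in which $\|\nu\|$ exceeds a sufficiently large power of $C$ contribute $O(1)$. We conclude that
\[
 |\mathbf S(y)|\ll C^{O(\delta)}e^{V(g(y))/2}+(\log C)^{O(1)}\sup_{y_1}|\mathbf S(y_1)|\qquad(y\in\mathcal P^+),
\]
where the supremum is over the points $y_1$ satisfying \eqref{descent}.

We iterate this inequality, choosing a new permutation at each point. On $\mathcal P^+$ we have $\sum_kg_k\ll\log C$, so by \eqref{descent} we leave $\mathcal P^+$ after $O(1/\delta)$ steps. The accumulated factor is $(\log C)^{O(1/\delta)}\ll C^\delta$. Every point $y_1\in\mathcal P^+$ met on the way has $g_k(y_1)\leq g_k(y)$ for all $k$, and its nearest point $y'\in\mathcal P$ has $g(y')=g(y_1)+O(\delta\log C)$. Thus $V(g(y_1))\leq U(y)+O(\delta\log C)$, which proves the lemma.

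\section{Proof of Theorems 1 and 2}

We begin with Theorem 1. By \eqref{cut} and Lemma 3(b), every $y'\in\mathcal P$ satisfies
\[
 V(g(y'))\leq2\theta\,d(\Omega)\leq2\theta\log C .
\]
So Lemma 7 gives $\mathbf S(y)\ll C^{\theta+\varepsilon}$ for all $y$. By \eqref{tail}, the integral \eqref{afe1} with $x=0$ can be restricted to a set of volume $O((\log C)^r)$, with an error $O(1)$. Hence $\Lambda(it)\ll C^{\theta+\varepsilon}$. Since $|E(it)|\gg1$, the same bound holds for every component of $\mathbf Z(it;\chi)$. This proves Theorem 1.\\

For Theorem 2 let $q=1$ and $T=2+|\tau|$. Let $t$ and $x$ be the projections of $\tau e_1$ and $(\sigma-1/2)e_1$ to $\mathcal H$. Then $d_{1j}=\log T$ for $j\geq2$, all other $d_{ij}$ are $O(1)$, and $C\asymp T^r$. Also $|E(it+x)|\gg_\sigma1$.

Let $y\in\mathcal P$. By \eqref{cut}, along any ordering the numbers $f_y(I_k(w))$ increase until the index $1$ is reached and decrease afterwards, up to errors $O(1)$. Therefore
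\begin{equation}\label{unimodal}
 V(g(y))\leq\max_kg_k(y)+O(1).
\end{equation}
Define $\alpha\in[0,1]$ by $-y_1=\sum_{j\geq2}a_{1j}=r\alpha\log T$. We average \eqref{cut} over the $k$-element sets that do not contain $1$, and separately over those that do. This gives
\[
 g_k(y)\leq\min\bigl(k(1-\alpha),(r+1-k)\alpha\bigr)\log T+O(1)\leq(r+1)\alpha(1-\alpha)\log T+O(1).
\]
Now let $\tilde y\in\mathcal H$ be within distance $\varepsilon\log T$ of $y$. We have $\langle x,y\rangle=(\sigma-1/2)y_1$. So Lemma 7, with \eqref{unimodal} applied to the points $y'$ occurring there, gives
\[
 \mathbf S(\tilde y)e^{\langle x,\tilde y\rangle}\ll T^{\frac{r+1}2\alpha(1-\alpha)-(\sigma-\frac12)r\alpha+O(\varepsilon)}.
\]
Apart from $O(\varepsilon)$, the exponent equals $(r(1-\sigma)+\frac12)\alpha-\frac{r+1}2\alpha^2$, which is at most $\mu(\sigma)$. Points farther from $\mathcal P$ contribute $O(1)$ to \eqref{afe1}, by \eqref{tail}. This proves Theorem 2.\\

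It remains to deduce the Corollary. In a fixed vertical strip, the Mellin transform of $W((\cdot-X)/Y)$ at $\sigma+i\tau$ is $\ll YX^{\sigma-1}(1+|\tau|Y/X)^{-A}$. We apply Mellin inversion and move the line of integration to $\sigma=1-1/\sqrt r\geq1/2$. The pole of $D_r$ at $s=1$ gives the main term. By the Cauchy--Schwarz inequality,
\[
 \mu(\sigma)=\frac{(\sqrt r+1/2)^2}{2(r+1)}\leq\frac58 .
\]
By Theorem 2 the remaining integral is therefore
\[
 \ll YX^{-1/\sqrt r}(X/Y)^{13/8+\varepsilon}\ll YX^{-3/(16\sqrt r)+\varepsilon},
\]
which is within the stated error term.

\end{document}
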